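\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\rst}{\upharpoonright}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ITP}{\operatorname{ITP}}
\newcommand{\Col}{\operatorname{Col}}
\newcommand{\Add}{\operatorname{Add}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\stem}{\operatorname{st}}
\newcommand{\Pw}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
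\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bT}{\mathbb{T}}

\title[ITP above a singular strong limit]{The super tree property on long intervals above a singular strong limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
From supercompact cardinals, we force the super tree property (ITP) at both the successor and the double successor of a singular strong limit cardinal, which can be $\aleph_{\omega^2}$. This answers questions of Hachtman and Sinapova. More generally, we obtain ITP at every regular cardinal in an interval of any prescribed length that begins at the successor of a singular strong limit.
\end{abstract}

\maketitle

\section{Introduction}

Several large cardinal axioms split into inaccessibility and a combinatorial principle, and the principle by itself can hold at small cardinals. For weak compactness this principle is the tree property. For supercompactness it is the \emph{super tree property}, or $\ITP$ (Magidor \cite{Magidor}, Wei{\ss} \cite{Weiss}). One would like to know how many regular cardinals can have these properties at the same time.

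The main difficulty is at singular strong limit cardinals. If $\kappa$ is such a cardinal and $\kappa^{++}$ has the tree property, then $2^\kappa>\kappa^+$ by a theorem of Specker \cite{Specker}. So the singular cardinal hypothesis (SCH) must fail at $\kappa$, and the classical ways of arranging this create $\kappa^+$-Aronszajn trees. For the ordinary tree property the difficulty was overcome in stages.
\begin{enumerate}
\item (Neeman \cite{NeemanSCH}; Sinapova \cite{Sinapova12}) The tree property at $\kappa^+$ is consistent with the failure of SCH at $\kappa$, even for $\kappa=\aleph_{\omega^2}$.
\item (Sinapova \cite{Sinapova16}; Sinapova--Unger \cite{SU}; see also \cite{CHMNSUtwo}) The tree property can hold at $\kappa^+$ and $\kappa^{++}$ together, even for $\kappa=\aleph_{\omega^2}$.
\item (Cummings, Hayut, Magidor, Neeman, Sinapova and Unger \cite{CHMNSUlong}) It can hold on an interval of regular cardinals that starts at $\aleph_2$ and ends finitely many steps past a strong limit $\aleph_{\omega^2}$.
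\end{enumerate}

Less is known about $\ITP$. Fontanella \cite{Fontanella} and Unger \cite{UngerCF} obtained it at all $\aleph_n$ with $1<n<\omega$. Hachtman and Sinapova \cite{HS} obtained it at $\aleph_{\omega+1}$, and Adkisson \cite{Adkisson26} at countably many successors of singulars at once. For a singular strong limit $\kappa$, it can hold at $\kappa^{++}$ \cite{HS2}, and it can hold at $\kappa^+$ while SCH fails at $\kappa$ \cite{CHMNSUitp}. The last result answers the first of three questions in \cite{HS}. The second asks for $\ITP$ at $\kappa^+$ and $\kappa^{++}$ in the same model. The third asks for this with $\kappa=\aleph_{\omega^2}$, or with $\kappa=\aleph_\omega$.

We answer the second question, and the third for $\aleph_{\omega^2}$.

\begin{theorem}\label{small}
Suppose there is a set of supercompact cardinals of order type $\omega+\omega$. Then in some forcing extension $\aleph_{\omega^2}$ is a strong limit cardinal and $\ITP$ holds at $\aleph_{\omega^2+n}$ whenever $1\le n<\omega$.
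\end{theorem}

This is the case $\eta=\omega$ of our main theorem, in which the interval has any length we like.

\begin{theorem}\label{main}
Let $\eta>0$ be a limit ordinal, and suppose there is a set of supercompact cardinals above $\eta$ of order type $\omega+\eta$. Then there is a forcing extension with no new subsets of $\eta$ in which $\aleph_{\eta\cdot\omega}$ is a strong limit cardinal and $\ITP$ holds at every regular $\lambda$ with
\[
\aleph_{\eta\cdot\omega}<\lambda<\aleph_{\eta\cdot\omega+\eta}.
\]
\end{theorem}

For every $\eta<\omega^2$ the singular cardinal is $\aleph_{\omega^2}$. For large $\eta$ the interval contains uncountably many consecutive regular cardinals, including the first and second successors of singulars of many cofinalities. As far as we know, the published results on the ordinary tree property reach only finitely many successors of a singular strong limit. We make no claim about cardinals below $\aleph_{\eta\cdot\omega}$, and so we do not settle whether $\ITP$ can hold at all regular cardinals above $\aleph_1$.

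As in \cite{SU}, the model is obtained by a forcing in the style of Mitchell \cite{Mitchell}, followed by the diagonal Prikry forcing of Gitik and Sharon \cite{GS}. There are three new ingredients. Lemma~\ref{criterion} produces an ineffable branch in a Prikry extension from a small family of sets in the ground model, with no coherence required between different stems. Lemma~\ref{fans} is a general branch lemma for successors of singulars in such extensions. Finally, our version of Mitchell's forcing has an extra kind of coordinate. It yields Lemma~\ref{avoid}, which allows Cohen subsets of a single cardinal to serve for all the collapses in a long interval.

Section 2 has the definitions and the criterion for ineffable branches. Section 3 describes the forcing. Sections 4 and 5 verify $\ITP$ at successors of singular and of regular cardinals respectively. Section 6 lists some questions.

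\section{Preliminaries and notation}

\begin{definition}
Let $\lambda$ be regular and uncountable, and let $\chi\ge\lambda$. A \emph{$\Pw_\lambda(\chi)$-list} is a sequence $d=\la d_z\mid z\in\Pw_\lambda(\chi)\ra$ with $d_z\subseteq z$. Its \emph{level} at $y$ is $\{d_z\cap y\mid y\subseteq z\}$. The list is \emph{thin} if all levels have size less than $\lambda$. An \emph{ineffable branch} is a set $b\subseteq\chi$ such that $\{z\mid b\cap z=d_z\}$ is stationary. $\ITP(\lambda,\chi)$ says that all thin $\Pw_\lambda(\chi)$-lists have ineffable branches, and \emph{$\ITP$ holds at $\lambda$} if this is so for all $\chi\ge\lambda$.
\end{definition}

The principle $\ITP(\lambda,\chi)$ becomes stronger as $\chi$ increases \cite[Proposition 3.4]{Weiss}. We also use the terms above for lists indexed by a cofinal subset of $\Pw_\lambda(\chi)$.

For a family of sets $\cB$, let $\cB\rst y=\{b\cap y\mid b\in\cB\}$. We say that $y$ \emph{separates} $\cB$ if $b\mapsto b\cap y$ is injective on $\cB$.

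Forcing posets are preorders, $p\le q$ means that $p$ is the stronger condition, and $p\equiv q$ means $p\le q\le p$. A poset is $\tau$-closed if descending sequences shorter than $\tau$ are bounded below. If $\pi:\bB\to\bM$ is a projection and $G$ is $\bM$-generic, the quotient is $\{p\in\bB\mid\pi(p)\in G\}$. We use the following standard facts; see \cite{Cummings} for general background.

\begin{fact}\label{standard}
Let $\lambda$ and $\tau$ be regular and uncountable.
\begin{enumerate}
\item Each club in $\Pw_\lambda(\chi)$ includes one of the form
\[
C_F=\{z\mid z\cap\lambda\in\lambda\text{ and $z$ is closed under }F\},\qquad F:\chi^{<\omega}\to\chi.
\]
Hence stationarity passes down to inner models. For each name for a club in a $\lambda$-c.c.\ forcing, some club of the ground model is forced to be included in it.
\item (Easton) If $\bA$ is $\tau$-c.c.\ and $\bT$ is $\tau$-closed, every sequence of ordinals of length less than $\tau$ in $V[A\times T]$ lies in $V[A]$. Its range is covered by a set in $V$ of size less than $\tau$.
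\item (\cite[Lemma 2.4]{UngerA}) If $\bA\times\bA$ is $\tau$-c.c.\ and $b\in V[A]\setminus V$ is a set of ordinals, then $b\cap x\notin V$ for some $x\in V$ of size less than $\tau$.
\item (\cite[Section 14]{Cummings}) If $\Theta^{<\tau}=\Theta$ and $\bH$ is separative and $\tau$-closed of size at most $\Theta$, then $\bH\times\Col(\tau,\Theta)$ is forcing equivalent to $\Col(\tau,\Theta)$.
\end{enumerate}
\end{fact}

We analyze names one stem at a time. This idea goes back to Neeman \cite{NeemanSCH}; for a related use of centered forcing, see \cite{HLS}.

\begin{definition}
A \emph{stem function} on $\bP$ is a map $\stem:\bP\to S$ such that any two conditions with stem $s$ have a common extension with stem $s$. If $\dot v$ names a set of ordinals, let
\[
\dot v[s]=\{\gamma\mid\text{some condition with stem $s$ forces }\gamma\in\dot v\}.
\]
\end{definition}

Suppose $\stem(p)=s$ and $y$ is in the ground model. The following are immediate.
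\begin{itemize}
\item[(S1)] If $p$ decides whether $\gamma\in\dot v$, then $\gamma\in\dot v[s]$ iff $p\Vdash\gamma\in\dot v$.
\item[(S2)] If $p\Vdash\dot v\cap y=\dot w\cap y$, then $\dot v[s]\cap y=\dot w[s]\cap y$.
\end{itemize}
Given a name $\dot d$ for a list, we say that $p$ is \emph{$\cB$-good at $z$} if
\[
\dot d_z[\stem(p')]\in\cB\rst z\quad\text{for all }p'\le p.
\]

\begin{lemma}\label{criterion}
Let $\bP$ have a stem function with fewer than $\lambda$ stems. Let $D\subseteq\Pw_\lambda(\chi)$ be cofinal, let $\dot d$ name a thin list indexed by $D$, and let $\cB$ be a family of fewer than $\lambda$ subsets of $\chi$. Suppose $Z\subseteq D$ is stationary and $p_z$ is $\cB$-good at $z$ for each $z\in Z$. Then there is a generic filter $P$ containing some $p_z$ such that $d$ has an ineffable branch in $V[P]$.
\end{lemma}

\begin{proof}
There is a generic $P$ for which $\{z\in Z\mid p_z\in P\}$ is stationary. Otherwise, by the $\lambda$-c.c., some club in $V$ would be forced to miss this set, which is refuted by $p_z$ for any $z\in Z$ in that club.

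Let $\bar y\in D$ separate $\cB$. By thinness, $V[P]$ has a stationary $Z'\subseteq Z$ on which $p_z\in P$, $\bar y\subseteq z$, and $d_z\cap\bar y$ is constant. Let $z,z'\in Z'$ and $\gamma\in z\cap z'$. Take $p\in P$ below $p_z$ and $p_{z'}$ which forces $\dot d_z\cap\bar y=\dot d_{z'}\cap\bar y$ and decides both $\gamma\in\dot d_z$ and $\gamma\in\dot d_{z'}$. Let $s=\stem(p)$. There are $b,b'\in\cB$ with $\dot d_z[s]=b\cap z$ and $\dot d_{z'}[s]=b'\cap z'$. By (S2) they agree on $\bar y$, so $b=b'$. By (S1), $\gamma\in d_z$ iff $\gamma\in d_{z'}$. Therefore $\bigcup_{z\in Z'}d_z$ is an ineffable branch.
\end{proof}

\section{The forcing}

Fix $\eta$ as in Theorem~\ref{main}. By the simultaneous Laver preparation \cite{Laver,Apter}, begun above $\eta$, we may start in a model $V_0$ where each given supercompact $\lambda$ stays supercompact after any $\lambda$-directed closed forcing. Let $\kappa$ be the least of them. Define a continuous sequence $\la\kappa_\alpha\mid\alpha\le\omega+\eta+1\ra$ with $\kappa_0=\kappa$ as follows. If $\alpha$ is zero or a limit, then $\kappa_{\alpha+1}=\kappa_\alpha^+$. If $\alpha$ is a successor, then $\kappa_{\alpha+1}$ is the next of the given supercompacts above $\kappa_\alpha$. Set
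\[
\nu=\kappa_\omega,\qquad\mu=\nu^+,\qquad\Lambda=\kappa_{\omega+\eta},\qquad\Omega=\Lambda^{++}.
\]
By Solovay's theorem $2^\Lambda=\Lambda^+$. After adding a Cohen subset of $\Omega$, we may assume that $2^{\Lambda^+}=\Omega$ in $V_0$.

We will turn $\kappa_\alpha$ into $\kappa^{+\alpha}$, and then singularize $\kappa$ while collapsing $\nu$ to $\kappa$. Cardinal preservation is checked by comparison with a product.

\begin{definition}
A \emph{grade} is an ordinal $\alpha<\omega+\eta$ that is zero or a successor. A \emph{graded product} is a full support product $\bT=\prod_\alpha\bT_\alpha\times\Col(\Lambda^+,\Theta)$ in $V_0$, where $\alpha$ ranges over the grades, $\Theta\ge\Lambda^+$, and:
\begin{itemize}
\item $\bT_0$ is the Cohen forcing $\Add(\kappa,X)$ for some set $X$;
\item for $\alpha>0$, $\bT_\alpha$ is a product, with supports of size less than $\kappa_\alpha$, of any number of $\kappa_\alpha$-directed closed posets, each of size less than $\kappa_{\alpha+1}$.
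\end{itemize}
We write $\bT=\bT_{\le\alpha}\times\bT_{>\alpha}$, with $\Col(\Lambda^+,\Theta)$ in the second factor.
\end{definition}

For each grade $\alpha$, the poset $\bT_{>\alpha}$ is $\kappa_{\alpha+1}$-directed closed, and $\bT_{\le\alpha}$ is $\kappa_{\alpha+1}$-Knaster by the $\Delta$-system lemma. The whole product is $\kappa$-directed closed.

\begin{lemma}\label{cover}
Let $T$ be generic for a graded product, and let $\alpha\le\omega+\eta$. The range of any sequence of ordinals in $V_0[T]$ of length less than $\kappa_{\alpha+1}$ is covered by a set in $V_0$ of size less than $\kappa_{\alpha+1}$. In particular $\kappa_{\alpha+1}$ remains regular.
\end{lemma}

\begin{proof}
If $\alpha$ is a grade, apply Fact~\ref{standard}(2). If $\alpha$ is a limit, split the range into $\cf(\alpha)$ sets of size less than $\kappa_\alpha$, and cover each by the first case. As $\cf(\alpha)<\kappa$, the sequence of covers is in $V_0$.
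\end{proof}

Let $C$ be generic for the full support product $\bC=\prod_{1\le n<\omega}\Col(\kappa_n,{<}\kappa_{n+1})$, and set $V=V_0[C]$. The given supercompacts above $\mu$ are still supercompact in $V$. Work in $V$.

Call $\xi$ \emph{active} if $\kappa_\alpha<\xi<\kappa_{\alpha+1}$ for some grade $\alpha>\omega$, and in that case set $\tau_\xi=\kappa_\alpha$. Using a Laver function \cite{Laver} for each such $\lambda=\kappa_{\alpha+1}$, choose ordinals $\ell(\xi)\in[\xi,\lambda)$ so that for every $\chi\ge\Omega$ some $\chi$-supercompactness embedding $j$ with critical point $\lambda$ has $j(\ell)(\lambda)=\Lambda^+$.

\begin{definition}\label{M}
The conditions of $\bM$ are triples $p=(a,e,t)$ of partial functions as follows.
\begin{enumerate}
\item $\dom(a)\subseteq\Omega$ has size less than $\kappa$, and $a(\xi)\in\Add(\kappa,1)={}^{<\kappa}2$.
\item $\dom(e)\subseteq\Lambda$ has size less than $\mu$, and $e(\xi)$ is an $\Add(\kappa,1)$-name for an element of ${}^{<\mu}2$.
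\item $\dom(t)$ consists of active ordinals and has fewer than $\kappa_\alpha$ points in each interval $(\kappa_\alpha,\kappa_{\alpha+1})$. Each $t(\xi)$ is an $\bM\rst\xi$-name for an element of $\Col(\tau_\xi,\ell(\xi))={}^{<\tau_\xi}\ell(\xi)$.
\end{enumerate}
Here $\bM\rst\xi$ consists of the conditions with all three domains included in $\xi$, so the definition is by recursion. We use nice names, and read undefined values as $\emptyset$. We let $p'\le p$ iff for all $\xi$,
\[
a'(\xi)\supseteq a(\xi),\qquad a'(\xi)\Vdash e'(\xi)\supseteq e(\xi),\qquad p'\rst\xi\Vdash t'(\xi)\supseteq t(\xi).
\]
\end{definition}

The components $a$ and $t$ are familiar from \cite{Mitchell,Abraham,CF}. The purpose of $e$ will appear in Claim~\ref{split}. The poset $\bM$ is separative, and taking unions at each coordinate shows that it is $\kappa$-directed closed. Let $G$ be $\bM$-generic over $V$.

To \emph{mix} a name $\dot v'$ with a name $\dot v$ is to form the name that denotes $\dot v'$ if $\dot v'\supseteq\dot v$, and $\dot v$ otherwise.

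\begin{lemma}\label{projection}
For every $\Theta\ge\Lambda^+$, some graded product $\bT$ with last factor $\Col(\Lambda^+,\Theta)$ projects to $\bC*\dot\bM$. In $V[G]$, the quotient is $\kappa$-closed and adds no $\nu$-sequences of ordinals.
\end{lemma}

\begin{proof}
Let $\bT_0=\Add(\kappa,\Omega)$, and let $\bT_n=\Col(\kappa_n,{<}\kappa_{n+1})$ for $1\le n<\omega$. The remaining factors are posets of names, ordered by extension forced by the trivial condition. For each $\xi<\Lambda$, include in grade $\omega+1$ the poset of $\bC\times\Add(\kappa,1)$-names for elements of ${}^{<\mu}2$. For each active $\xi\in(\kappa_\alpha,\kappa_{\alpha+1})$, include in grade $\alpha$ the poset of $\bC*(\dot\bM\rst\xi)$-names for elements of $\Col(\tau_\xi,\ell(\xi))$. By induction on $\xi$ and Lemma~\ref{cover}, $\tau_\xi$ is forced to be regular, so these posets have the required closure.

Each $u\in\bT$ determines a condition in $\bC*\dot\bM$. Suppose $(c,\dot p)$ extends it. By Lemma~\ref{cover}, and because there are fewer than $\kappa$ grades, we can strengthen $c$ to decide the first component of $\dot p$ and to force its other two domains into sets from $V_0$ of the permitted sizes. Now mix each name in $\dot p$ with the corresponding name in $u$. This gives an extension of $u$ whose image is equivalent to $(c,\dot p)$. So we have a projection.

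A descending sequence of length less than $\kappa$ in the quotient lies in $V_0$. Its coordinatewise union projects to the greatest lower bound of the images, which belongs to $C*G$ by separativity and genericity. So the quotient is $\kappa$-closed. By Fact~\ref{standard}(2), each $\kappa_n$-sequence of ordinals in $V_0[T]$ lies in $V_0[T_{\le n}]\subseteq V[G]$. By countable closure of the quotient, every $\nu$-sequence lies in $V[G]$.
\end{proof}

It follows that $\kappa_\alpha=\kappa^{+\alpha}$ for all $\alpha\le\omega+\eta+1$, both in $V[G]$ and in $V_0[T]$. In both models $\kappa$ is supercompact. Note that $\bC*(\dot\bM\rst\Lambda)$ has a dense subset of size at most $\Lambda^+$, and the rest of $\bM$ is a copy of $\Add(\kappa,\Omega)$. So $2^{\Lambda^+}=\Lambda^{++}=\Omega$ in $V[G]$. Write
\[
\Gamma(\rho)=\rho^{+(\omega+\eta+2)},
\]
so that $\Gamma(\kappa)=\Omega$ in $V[G]$. The next lemma uses the method of \cite{GS,SU}.

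\begin{lemma}\label{guide}
In $V[G]$ there are normal measures $U_n$ on $\Pw_\kappa(\kappa_n)$ for $n<\omega$, with ultrapowers $j_n:V[G]\to M_n$, and a filter $K$ that is $M_n$-generic for $\Col(\Gamma(\kappa),{<}j_n(\kappa))^{M_n}$ for every $n$.
\end{lemma}

\begin{proof}
Write $V[G]=V[G\rst\Lambda][E]$, where $E:\Omega\times\kappa\to\kappa$ is generic for the partial functions of size less than $\kappa$. Let $j:V[G]\to\bar M[j(E)]$ be the ultrapower by a normal measure on $\Pw_\kappa(\Lambda^+)$, where $\bar M$ is the image of $V[G\rst\Lambda]$. The forcing that adds $j(E)$ is $j(\kappa)$-closed, so $\bar M$ contains all $\Lambda^+$-sequences of ordinals from $V[G]$. Also $j[\Omega]$ is cofinal in $j(\Omega)$, and we can enumerate $j(\kappa)$ as $\la\gamma_\xi\mid\xi<\Omega\ra$.

Obtain $E'$ from $j(E)$ by changing the value at $(j(\xi),\kappa)$ to $\gamma_\xi$, for each $\xi<\Omega$. Below any $j(\xi)$, this overwrites $j(E)$ by a single condition from $\bar M$. Each maximal antichain in $\bar M$ is supported below some $j(\xi)$, so $E'$ is $\bar M$-generic. It still extends the images of the conditions included in $E$. Hence $j\rst V[G\rst\Lambda]$ lifts to $j':V[G]\to M'=\bar M[E']$, and $M'$ is closed under $\Lambda^+$-sequences. In $V[G]$, the poset $\Col(\Omega,{<}j(\kappa))^{M'}$ is $\Omega$-closed and has $\Omega$ maximal antichains in $M'$. So there is an $M'$-generic filter $K$ for it.

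Derive $U_n$ from $j'$ and $j[\kappa_n]$, and let $k_n:M_n\to M'$ be the factor map. It sends the class of $x\mapsto E(\xi,x\cap\kappa)$ to $\gamma_\xi$. So $k_n$ is the identity on $j(\kappa)+1$. Thus $j_n(\kappa)=j(\kappa)$, and $M_n$ and $M'$ have the same sets of rank less than $j(\kappa)$. They therefore have the same collapse poset, with the same maximal antichains.
\end{proof}

We now define in $V[G]$ the Prikry forcing $\bP$ of \cite{GS}, with wider gaps between the collapses. Let $X_n\in U_n$ be the set of $x\in\Pw_\kappa(\kappa_n)$ such that $\kappa_x=x\cap\kappa$ is an inaccessible cardinal above $\eta$ and $|x|=\kappa_x^{+n}$. A \emph{stem} of length $n\ge1$ is a sequence
\[
s=\la c,x_0,c_0,\dots,x_{n-1},c_{n-1}\ra
\]
such that:
\begin{itemize}
\item $x_k\in X_k$, and if $k+1<n$ then $x_k\subseteq x_{k+1}$ and $|x_k|<\kappa_{x_{k+1}}$;
\item $c\in\Col(|\eta|^+,\kappa_{x_0})$;
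\item $c_k\in\Col(\Gamma(\kappa_{x_k}),{<}\kappa_{x_{k+1}})$, where $\kappa_{x_n}$ is read as $\kappa$.
\end{itemize}
Write $s\prec x$ if $x_{n-1}\subseteq x$, $|x_{n-1}|<\kappa_x$, and $c_{n-1}$ has rank less than $\kappa_x$.

A condition is a pair $(s,\la F_k\mid n\le k<\omega\ra)$, where $s$ is a stem of length $n$, the set $\dom(F_k)\in U_k$ consists of points $x\in X_k$ with $s\prec x$, each $F_k(x)$ is in $\Col(\Gamma(\kappa_x),{<}\kappa)$, and $[F_k]_{U_k}\in K$. To extend a condition, one may strengthen the collapse conditions in the stem, append pairs $x_k,c_k$ with $x_k\in\dom(F_k)$ and $c_k\le F_k(x_k)$, and shrink the domains and strengthen the values of the remaining $F_k$. An extension of the same length is \emph{direct}.

There are $\kappa_{n-1}$ stems of length $n$. Fewer than $\kappa$ conditions with the same stem have a common extension with that stem. So $\bP$ has a stem function with $\nu$ stems, and it is $\mu$-c.c.

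The first two parts of the next lemma are essentially from \cite{GS}. We give the proof because the cardinal arithmetic is different here.

\begin{lemma}\label{prikry}
The following hold for forcing with $\bP$ over $V[G]$, or over any forcing extension of $V[G]$ with the same $\nu$-sequences of ordinals.
\begin{enumerate}
\item Every condition has a direct extension deciding any given statement.
\item In the extension no subsets of $\eta$ are added, $\kappa=\aleph_{\eta\cdot\omega}$ is a strong limit, $\mu=\kappa^+$, and all cardinals above $\mu$ are preserved.
\item Let $\rho=\kappa_{x_0}$, where $x_0$ is the first generic point. Let $D$ be a $\rho^+$-directed order of size less than $\Gamma(\rho)$ in the ground model. For every function $f$ from $D$ to the ordinals in the extension, there is a cofinal $I\subseteq D$ such that $f\rst I$ is in the ground model.
\end{enumerate}
\end{lemma}

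\begin{proof}
Lemma~\ref{guide} remains true of $U_n$ and $K$ if no $\nu$-sequences are added, and the definition of $\bP$ gives the same poset.

(1) Say that a stem has \emph{sign} $+$ or $-$ if some condition with that stem forces the statement or its negation, respectively. Signs persist when collapse conditions are strengthened. For each stem $s$, say of length $n$, use the genericity of $K$ to choose a condition $(s,F^s)$ such that:
\begin{itemize}
\item if $s$ has a sign, then $(s,F^s)$ decides the statement;
\item either the stems $s^\frown\la x,c'\ra$ with $x\in\dom(F^s_n)$ and $c'\le F^s_n(x)$ all have the same sign, or none has a sign.
\end{itemize}
Let $F^*_k(x)$ be the union of the $F_k^s(x)$ over stems $s\prec x$ of length at most $k$, when all of these are defined and the union is a condition. In $M_k$, the stems of length at most $k$ that are $\prec j_k[\kappa_k]$ are exactly the $j_k(s)$. The corresponding conditions $[F^s_k]$ form a subset of $K$ of size at most $\kappa_k$, which lies in $M_k$. So $\dom(F^*_k)\in U_k$ and $[F^*_k]\in K$.

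Given a condition, directly extend it to $(s_0,F)$ with $F$ pointwise stronger than $F^*$. Any extension of $(s_0,F)$ with stem $s$ then extends $(s,F^s)$. Take a deciding extension of least length, and suppose its stem $s^\frown\la x,c'\ra$ is longer than $s_0$. Then the first alternative above holds for $s$. So for an extension of $(s_0,F)$ with stem $s$, all one-point extensions decide the statement in the same way. That shorter condition already decides it, a contradiction.

(2) Below a condition of length $n+1$, the forcing is the product of
\[
\Col(|\eta|^+,\kappa_{x_0})\times\prod_{k<n}\Col(\Gamma(\kappa_{x_k}),{<}\kappa_{x_{k+1}}),
\]
which has size $\kappa_{x_n}$, with a poset whose direct extension order is $\kappa_{x_n}^+$-closed. By (1), every subset of $\kappa_{x_n}$ is added by the displayed product. So $\kappa=\sup_n\kappa_{x_n}$ is a strong limit and $\eta$ has no new subsets. The cardinals between $|\eta|^+$ and $\kappa$ form $\omega$ blocks of order type $\omega+\eta+3$, whence $\kappa=\aleph_{\eta\cdot\omega}$. By genericity $\nu=\bigcup_nx_n$ has size $\kappa$. The rest follows from the $\mu$-c.c.

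(3) By the $\mu$-c.c., the range of $f$ is covered by a ground model set of size $\nu$. As $\nu=\bigcup_nx_n$, it is covered by countably many ground model sets $Y_m$ of size less than $\kappa$. Let $f_m=f\cap(D\times Y_m)$. Each $f_m$, and also $\la\dom(f_m)\mid m<\omega\ra$, is added by one of the displayed products. By Fact~\ref{standard}(2), each is added by the first factor, which has size $\rho$. In that extension $D$ is still $\rho^+$-directed. So some $f_m$ has cofinal domain, and a single condition in the generic for the first factor decides cofinally many of its values.
\end{proof}

The final model is $V[G][P]$ for a suitable $\bP$-generic $P$. The regular cardinals in Theorem~\ref{main} are the $\kappa_{\alpha+1}$ with $\omega\le\alpha<\omega+\eta$. We treat limit $\alpha$ and successor $\alpha$ in turn.

\section{ITP at the successors of singulars}

\begin{theorem}\label{singular}
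Some condition in $\bP$ forces over $V[G]$ that $\ITP$ holds at $\kappa_{\alpha+1}$ for every limit $\alpha$ with $\omega\le\alpha<\omega+\eta$.
\end{theorem}

We will find an ineffable branch after extending $V[G]$ to a graded product extension, and then show that the quotient did not add it. The first lemma supplies the family $\cB$ for Lemma~\ref{criterion}. Its proof adapts the argument with mutually generic copies from \cite[Lemma 3.3]{Neeman14} and \cite[Section 5]{HS}.

\begin{lemma}\label{few}
Work in $V^*=V_0[T]$, where $T$ is generic for a graded product. Let $\delta=\kappa_\alpha$ for a limit $\alpha$, and let $\rho<\delta$ be an infinite cardinal. Let $I\subseteq\Pw_{\delta^+}(\chi)$ be cofinal, and for $y\in I$ let $L_y$ be a family of at most $\rho$ subsets of $y$. Then there is a family $\cB$ of fewer than $\delta$ subsets of $\chi$ such that cofinally many $y\in I$ satisfy:
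\begin{itemize}
\item[$(*)$] there is $u\in I$ with $y\subseteq u$ such that $L_y\cap(L_u\rst y)\subseteq\cB\rst y$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $\beta<\alpha$ so that $\tau=\kappa_\beta$ is one of the given supercompacts above $\kappa$ and $\rho^+<\tau$. In $V'=V_0[T_{>\beta}]$ the cardinal $\kappa_{\beta+1}$ is supercompact. Let $j:V'\to M$ witness a sufficiently high degree of its supercompactness.

The supports and the individual factors in $\bT_{\le\beta}$ are smaller than the critical point. So $j$ maps $\bT_{\le\beta}$ isomorphically onto a subproduct of $j(\bT_{\le\beta})$. Write the complementary subproduct as $\bR_0\times\bR_1$, where $\bR_0$ collects the grades below $\beta$ and $\bR_1$ has grade $\beta$. In $V^*[R_0][R_1]$, lift $j$ to $V^*$.

In $V'[T_\beta]$, the poset $\bT_{<\beta}\times\bR_0\times\bR_0$ is $\tau$-Knaster, and any full support power of $\bR_1$ is $\tau$-closed. So $\bR_0\times\bR_0$ is $\tau$-c.c.\ in $V^*$. Moreover, after forcing over $V^*[R_0]$ with any such power, each subset of $V^*$ of size less than $\tau$ is covered by a set in $V^*$ of size less than $\tau$.

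By Lemma~\ref{cover}, $\Pw_{\delta^+}(\chi)^{V'}$ is cofinal in $\Pw_{\delta^+}(\chi)^{V^*}$. Its pointwise image lies in $M$ and has size less than $j(\delta)$ there. So some $u^*\in j(I)$ includes $j(y)$ for all $y\in I$. Let
\[
\cC=\{j^{-1}[v]\mid v\in j(L)_{u^*}\}.
\]
Then $|\cC|\le\rho$. Let $\cB\in V^*$ be a family of fewer than $\tau$ subsets of $\chi$ that includes $\cC\cap V^*$.

\begin{claim}
For cofinally many $y\in I$, no $b\in\cC\setminus V^*$ has $b\cap y\in L_y$.
\end{claim}

\begin{proof}
By Fact~\ref{standard}(3) and covering, for all sufficiently large $y\in I$ we have $b\cap y\notin V^*$ whenever $b\in\cC\cap V^*[R_0]\setminus V^*$. Let $\cC'=\cC\setminus V^*[R_0]$. If the claim fails, there are $y_0\in I$ and $r\in\bR_1$ such that $r$ forces over $V^*[R_0]$ that $\cC'\rst y$ meets $L_y$ for every $y\supseteq y_0$ in $I$.

Force over $V^*[R_0]$ with the full support product of $\rho^+$ copies of $\bR_1$ below $r$. This gives $\rho^+$ versions of $\cC'$, pairwise disjoint by mutual genericity. Their union has size $\rho^+<\tau$, so by covering some $y\supseteq y_0$ in $I$ separates it. Each version then contributes a different element of $L_y$. This contradicts $|L_y|\le\rho$.
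\end{proof}

Let $y$ be as in the claim. Suppose $v\in j(L)_{u^*}$ and $v\cap j(y)\in j(L_y)$. As $\rho$ is below the critical point, $v\cap j(y)=j(w)$ for some $w\in L_y$. Then $b=j^{-1}[v]$ has $b\cap y=w$. So $b\in\cB$ and $v\cap j(y)=j(b)\cap j(y)$. Thus $u^*$ witnesses $(*)$ for $j(y)$ and $j(\cB)$, and elementarity gives $(*)$ for $y$.
\end{proof}

The second lemma descends from the branch lemma of Magidor and Shelah \cite{MS}. There is a version of that lemma for lists in \cite{Adkisson24}, and one for trees in a Prikry extension in \cite{SU}. The difficulty in a Prikry extension is that we cannot combine $\delta$ conditions, each forcing that two possible branches differ. We avoid this by comparing all the possibilities with a single one. In this lemma $V$ is an arbitrary ground model.

\begin{lemma}\label{fans}
Let $\delta$ be singular of cofinality $\theta$, with $\delta^{<\theta}=\delta$, and let $D=\Pw_{\delta^+}(\chi)^V$. Suppose that:
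\begin{enumerate}
\item $\bP$ has a stem function into a set $S$ with $|S|\le\delta$, and any $\theta$ conditions with the same stem have a common extension;
\item $\bQ$ is $\theta^+$-closed, preserves $\delta^+$, and adds no $|S|$-sequences of ordinals;
\item $\dot\sigma_y(\xi)$ is a $\bP$-name for a subset of $y$, for each $y\in D$ and $\xi<\delta$.
\end{enumerate}
If $b\subseteq\chi$ is in $V[P\times Q]$ and $b\cap y\in\{\sigma_y(\xi)\mid\xi<\delta\}$ for every $y\in D$, then $b\in V[P]$.
\end{lemma}

\begin{proof}
Suppose $(p^0,q^0)$ forces that $\dot b$ is a counterexample. An \emph{$s$-fan below $q$} consists of a set $y\in D$, a $\bP$-name $\dot\varphi$ for a function from $\Pw(y)$ to the ordinals, and conditions $(p_\zeta,q_\zeta)\le(p^0,q)$ for $\zeta<\delta$. We require that every $p_\zeta$ has stem $s$, and that these conditions decide pairwise distinct values for $\dot\varphi(\dot b\cap y)$.

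\begin{claim}
For every $q\le q^0$ there is an $s$-fan below $q$ for some $s$.
\end{claim}

\begin{proof}
In $V[P]$, where $p^0\in P$, call $v$ \emph{possible at $y$} if some extension of $q$ forces $\dot b\cap y=v$. At most $\delta$ sets are possible at $y$, and no extension of $q$ decides all of $\dot b$. By the $\delta^+$-c.c., there is in $V$ an increasing sequence $\la y_\zeta\mid\zeta<\delta^+\ra$ from $D$ such that $p^0$ forces: each set possible at $y_\zeta$ is the restriction of two distinct sets possible at $y_{\zeta+1}$.

Let $Q$ be generic with $q\in Q$, and work in $V[Q]$. For each $\zeta<\delta^+$ choose $p_\zeta\le p^0$, a condition $q'_\zeta\le q$ in $Q$, and a name $\dot v_\zeta$ among the $\dot\sigma_{y_{\zeta+1}}(\xi)$, such that
\[
(p_\zeta,q'_\zeta)\Vdash\dot b\cap y_{\zeta+1}=\dot v_\zeta.
\]
After strengthening $p_\zeta$, we can find $q_\zeta\le q$ such that $(p_\zeta,q_\zeta)$ forces $\dot b$ to agree with $\dot v_\zeta$ on $y_\zeta$ but not on $y_{\zeta+1}$.

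Since $\delta^+$ is regular in $V[Q]$, the stem of $p_\zeta$ has a constant value $s$ on an unbounded set $J$. Fix $\zeta^*\in J$ such that $J\cap\zeta^*$ has order type $\delta$. Let $y=y_{\zeta^*+1}$. Let $\dot\varphi(v)$ be the least $\zeta\le\zeta^*$ such that $v$ and $\dot v_{\zeta^*}$ differ on $y_{\zeta+1}$, or $0$ if there is none.

For $\zeta\in J\cap\zeta^*$, let $p$ extend $p_\zeta$ and $p_{\zeta^*}$ and have stem $s$. As $q'_\zeta$ and $q'_{\zeta^*}$ are compatible, $p$ forces $\dot v_\zeta=\dot v_{\zeta^*}\cap y_{\zeta+1}$. Therefore $(p,q_\zeta)\Vdash\dot\varphi(\dot b\cap y)=\zeta$. Now consider the set of all values of $\dot\varphi(\dot b\cap y)$ forced by conditions below $(p^0,q)$ with stem $s$. It is defined in $V$, and we have shown that its order type is at least $\delta$. So there is an $s$-fan in $V$.
\end{proof}

There are $s$ and $q^1\le q^0$ such that every $q\le q^1$ has an $s$-fan below it. Otherwise a generic $Q$ containing $q^0$ contains, for each $s$, a condition $q_s$ with no $s$-fan below it. The sequence $\la q_s\mid s\in S\ra$ is in $V$, so some $q\le q^0$ forces all the $q_s$ into the generic filter. By the claim, there is an $s$-fan below $q$ for some $s$. Each of its $\bQ$-conditions is compatible with $q_s$, so it can be strengthened to an $s$-fan below $q_s$, a contradiction.

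Fix such $s$ and $q^1$. Define $q_h$ for $h\in{}^{<\theta}\delta$ by recursion, starting with $q_\emptyset=q^1$ and taking lower bounds at limits. Given $q_h$, choose an $s$-fan below it, consisting of $y_h$, $\dot\varphi_h$ and $(p_{h^\frown\zeta},q_{h^\frown\zeta})$ for $\zeta<\delta$. Since $\delta^{<\theta}=\delta$, the set $y=\bigcup_hy_h$ is in $D$.

For each $f\in{}^\theta\delta$, choose $(p_f,q_f)$ below all $(p_{f\rst(\gamma+1)},q_{f\rst(\gamma+1)})$ with $\gamma<\theta$, forcing $\dot b\cap y=\dot\sigma_y(\xi_f)$ for some $\xi_f<\delta$. Since $\delta^\theta>\delta$, there are $f\ne g$ with $\xi_f=\xi_g=\xi$ and $\stem(p_f)=\stem(p_g)$. Let $p\le p_f,p_g$, and let $h$ be the longest common initial segment of $f$ and $g$. Then $(p,q_f)$ and $(p,q_g)$ force different values for $\dot\varphi_h(\dot\sigma_y(\xi)\cap y_h)$. This is impossible, because it is a $\bP$-name.
\end{proof}

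In the proof of the theorem, the reduction to narrow levels follows \cite{MS,NeemanSCH,Sinapova12}, and the point $z^*$ is taken from \cite{HS}.

\begin{proof}[Proof of Theorem~\ref{singular}]
Suppose the theorem fails. Let $\delta$ range over the cardinals $\kappa_\alpha$ with $\alpha$ as in the statement. For some $\chi\ge\Omega$, the sets
\[
O_\delta=\{p\in\bP\mid p\text{ forces over $V[G]$ that $\ITP(\delta^+,\chi)$ fails}\}
\]
have dense union. Choose $\Theta\ge|\Pw(\chi)^{V[G]}|$, and use Lemma~\ref{projection} to extend $V[G]$ to $V^*=V_0[T]$. In $V^*$, let $i:V^*\to N$ be a $\Lambda^+$-supercompactness embedding with critical point $\kappa$.

There is a condition in $i(\bP)$ whose first point is $x_0=\kappa$. Since there are fewer than $\kappa$ values of $\delta$, it has an extension $p^*\in i(O_\delta)$ for some $\delta$. Fix this $\delta$.

In $V[G]$, let $\dot d$ name a thin $\Pw_{\delta^+}(\chi)$-list that each member of $O_\delta$ forces to have no ineffable branch. Let $D=\Pw_{\delta^+}(\chi)^{V[G]}$. For $y\in D$, let the names $\dot\sigma_y(\xi)$, $\xi<\delta$, enumerate the level at $y$.

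Work in $V^*$. There $|D|\le\Lambda^+<\Gamma(\kappa)$, and $D$ is cofinal in $\Pw_{\delta^+}(\chi)$ by Lemma~\ref{cover}. Also $D$ is closed under unions of fewer than $\kappa$ sets. By elementarity,
\[
z^*=\bigcup\{i(y)\mid y\in D\}
\]
belongs to $i(D)$. For any $F$, the set $z^*$ is the directed union of the $i(y)$ with $y\in C_F$, so $z^*\in i(C_F)$. Thus every $Z\subseteq D$ with $z^*\in i(Z)$ is stationary.

It is forced over $N$ that for each $y\in D$ there is $\xi<i(\delta)$ with $i(\dot d)_{z^*}\cap i(y)=i(\dot\sigma_y)(\xi)$. Apply Lemma~\ref{prikry}(3) in $N$ to the function giving the least such $\xi$. After strengthening $p^*$, we get a cofinal $I\subseteq D$ and ordinals $\xi_y$ such that
\[
p^*\Vdash i(\dot d)_{z^*}\cap i(y)=i(\dot\sigma_y)(\xi_y)\quad\text{for all }y\in I.
\]
As $\cf(\delta)<\kappa$, we may shrink $I$ so that for some infinite cardinal $\rho<\delta$ we have $\xi_y<i(\rho)$ for all $y\in I$. For $n\ge1$ and $y\in I$, let
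\[
L^n_y=\{\dot\sigma_y(\xi)[s]\mid\xi<\rho\text{ and $s$ is a stem of length }n\}.
\]
This has size at most $\rho\cdot\kappa_{n-1}<\delta$. Lemma~\ref{few} gives a family $\cB_n$ for each $n$. Let $\cB=\bigcup_n\cB_n$, so that $|\cB|\le\delta$.

\begin{claim}
In $N$, the condition $p^*$ is $i(\cB)$-good at $z^*$.
\end{claim}

\begin{proof}
Let $p\le p^*$ have stem $s$ of length $n$, and let $w=i(\dot d)_{z^*}[s]$. By (S2), $w\cap i(y)\in i(L^n_y)$ for all $y\in I$. Suppose $y$ satisfies $(*)$ for $L^n$ and $\cB_n$, with witness $u$. Since also $w\cap i(u)\in i(L^n_u)$, elementarity gives $b_y\in i(\cB)$ with $w\cap i(y)=b_y\cap i(y)$. Let $\bar y\in D$ separate $\cB$. Then $b_y$ is the same set $b$ for all such $y$ that include $\bar y$. These $y$ are cofinal in $D$, so $w=b\cap z^*$.
\end{proof}

Hence for stationarily many $z\in D$, some member of $O_\delta$ is $\cB$-good at $z$. By Lemma~\ref{criterion} in $V^*$, there are a generic $P$ meeting $O_\delta$ and a set $b\in V^*[P]$ such that $\{z\in D\mid b\cap z=d_z\}$ is stationary. In particular $b\cap y$ is in the level at $y$, for every $y\in D$.

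Apply Lemma~\ref{fans} over $V[G]$, with $\bQ$ the quotient from Lemma~\ref{projection}. Its hypotheses hold: $\cf(\delta)<\kappa$, the cardinal $\delta^+$ is preserved in $V^*$, and $\delta^{<\cf(\delta)}=\delta$ because $\delta$ is a strong limit in $V_0$ and no sequences shorter than $\kappa$ were added. So $b\in V[G][P]$. By Fact~\ref{standard}(1), $b$ is an ineffable branch of $d$ in that model. This contradicts the fact that $P$ meets $O_\delta$.
\end{proof}

\section{ITP at the successors of regulars}

Throughout this section $\alpha>\omega$ is a grade, $\tau=\kappa_\alpha$ and $\lambda=\kappa_{\alpha+1}$. So $\tau\ge\mu$, and $\lambda$ is supercompact in $V$. Here we use nothing about the Prikry forcing except its stems.

\begin{theorem}\label{regular}
In $V[G]$, every poset that has a stem function with at most $\nu$ stems forces $\ITP$ at $\lambda$.
\end{theorem}

We first describe an extension of $V[G]$ in which a supercompactness embedding lifts. Let $W=V[G\rst\lambda]$. In $W$, let $\bH$ be the set of third components $t$ of conditions in $\bM$ with $\dom(t)\cap\lambda=\emptyset$. Let $t'\le t$ iff there is $p\in G\rst\lambda$ such that $p\Vdash_{\bM\rst\xi}t'(\xi)\supseteq t(\xi)$ for all $\xi$.

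The poset $\bH$ is separative and has size at most $\Lambda^+$. It is also $\tau$-closed in $W$. Indeed, by Lemma~\ref{cover} a descending sequence of length less than $\tau$ is covered by a set in $V$ of size less than $\tau$. The union of the domains of the members of that set is a permitted domain. On it, a name for the sequence provides names for the coordinatewise unions.

An \emph{enlargement} of $\bM$ is a product $\bM^+=\bM\times\bA$, where $\bA$ consists of pairs $(a,e)$ as in Definition~\ref{M}, on new sets of coordinates $X\supseteq Y$ in place of $\Omega\supseteq\Lambda$. We still write conditions of $\bM^+$ as triples $(a,e,t)$. Note that
\begin{equation}\label{cc}
\bA\times\bA\text{ is $\lambda$-c.c.\ in }V[G].
\end{equation}
To see this, take $V_0[T]\supseteq V[G]$ as in Lemma~\ref{projection}. In $V_0[T_{>\alpha}][C]$ the cardinal $\lambda$ is inaccessible, and both $\bA$ and the rest of $\bT$ are $\lambda$-Knaster by the $\Delta$-system lemma. So $\bA\times\bA$ is $\lambda$-c.c.\ even in $V_0[T]$.

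Given an enlargement and an $\bM\rst\lambda$-name $\dot\bS$ for a $\mu$-closed poset, let
\[
\bB=(\bM\rst\lambda)*(\dot\bH\times\dot\bS\times\check\bA'),
\]
where $\bA'$ consists of the pairs $(a,e)$ of $\bM^+$ with domains disjoint from $\lambda$. Passing to a dense set, we write conditions of $\bB$ as $(a,r)$, where $r=(e,t,\dot u)$, $(a,e,t)\in\bM^+$, and $\dot u$ names an element of $\dot\bS$. Let $\pi(a,r)=(a,e,t)$.

Write $r'\le^*r$ if each name in $r'$ is forced by the trivial condition to extend the corresponding name in $r$. This order is $\mu$-closed in $V$. Mixing at each coordinate gives the following.
\begin{itemize}
\item[(M1)] If $q\le\pi(a,r)$ in $\bM^+$ and $q$ has first component $a'$, then $\pi(a',r')\equiv q$ for some $r'\le^*r$.
\item[(M2)] Every extension of $(a,r)$ in $\bB$ is equivalent to some $(a',r')$ with $r'\le^*r$.
\end{itemize}
By (M1), $\pi$ is a projection. So a generic $B$ for $\bB$ induces generics $G^+$ and $G$ for $\bM^+$ and $\bM$. By (M2), $\bB$ is a projection of the product of a $\kappa^+$-c.c.\ poset and a $\mu$-closed one. Hence:
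\begin{itemize}
\item[(M3)] Every set of at most $\nu$ ordinals in $V[B]$ is covered by a set of size $\nu$ in $V$.
\end{itemize}

\begin{lemma}\label{lift}
For every $\chi\ge\Omega$, we can choose $\bA$ and $\dot\bS$ so that in $V[B]$ there is an elementary $j:V[G]\to M^*$ with critical point $\lambda$, $j(\lambda)>\chi$ and $j[\chi]\in M^*$.
\end{lemma}

\begin{proof}
Take a $\chi$-supercompactness embedding $j:V\to M$ with critical point $\lambda$ and $j(\ell)(\lambda)=\Lambda^+$. Then $j(\bM)\rst\lambda=\bM\rst\lambda$, and $M[G\rst\lambda]$ is closed under $\chi$-sequences in $W$.

In the first two components, identify coordinate $\xi$ of $\bM$ with coordinate $j(\xi)$ of $j(\bM)$. The supports are smaller than $\lambda$, so this agrees with the action of $j$. Let $\bA$ consist of the remaining coordinates of these components of $j(\bM)$.

In the third component, $j(\bM)$ forces at coordinate $\lambda$ with $\Col(\tau,\Lambda^+)^W$. By Fact~\ref{standard}(4), we identify this in $M[G\rst\lambda]$ with $\bH\times\Col(\tau,\Lambda^+)$. Let $\dot H$ name the resulting generic for $\bH$. Define $\bH'$ in $M[G\rst\lambda]$ in the same way as $\bH$, from the third components in $j(\bM)$ whose domains lie strictly above $\lambda$. It is $\tau$-closed in $W$, by the same argument.

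Define $m\in\bH'$ on $\bigcup_{t\in\bH}\dom(j(t))$ by letting $m(\zeta)$ name
\[
\bigcup\{j(t)(\zeta)\mid t\in\dot H\}.
\]
The domain is permitted, because it lies above $j(\lambda)$ and $|\bH|<j(\lambda)$. If $p\in G\rst\lambda$ witnesses $t'\le t$, then $j(p)=p$ forces $j(t')(\zeta)\supseteq j(t)(\zeta)$. So $m(\zeta)$ names the union of a chain of size less than $j(\lambda)$, which is a condition in the collapse at $\zeta$. Let $\bS$ be the product of $\Col(\tau,\Lambda^+)$ with $\bH'$ below $m$.

By mixing, $\bB$ projects to $j(\bM)$ below a condition, and so $B$ induces an $M$-generic filter $G^*$ for $j(\bM)$. Let $p=(a,e,t)$ be the image in $\bM$ of a condition in $B$. Then $G^*$ contains $(j(a),j(e),t\rst\lambda)$, the condition $(\emptyset,\emptyset,m)$, and a condition in $j(\bM)\rst(\lambda+1)$ forcing $t\rst[\lambda,\Lambda)\in\dot H$. Any common extension of these three extends $j(p)$. Thus $j[G]\subseteq G^*$, and $j$ lifts to $M^*=M[G^*]$.
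\end{proof}

The main point is the following branch lemma.

\begin{lemma}\label{avoid}
Let $\la L_y\mid y\in\Pw_\lambda(\chi)^V\ra\in V[G^+]$, with each $L_y$ of size less than $\lambda$ in $V[G^+]$. In $V[B]$, let $\cC$ be a family of at most $\nu$ subsets of $\chi$, none of which is in $V[G^+]$. Then $\cC\rst y$ is disjoint from $L_y$ for cofinally many $y\in\Pw_\lambda(\chi)^V$.
\end{lemma}

We postpone its proof and first deduce the theorem.

\begin{proof}[Proof of Theorem~\ref{regular}]
In $V[G]$, let $\bP$ be a poset whose stems are ordinals below $\nu$. Let $p_0\in\bP$ and $\chi\ge\Omega$, and let $\dot d$ name a thin $\Pw_\lambda(\chi)$-list. For $y\in\Pw_\lambda(\chi)^{V[G]}$, let the names $\dot\sigma_y(\xi)$, $\xi<\tau$, enumerate the level at $y$, and set
\[
L_y=\{\dot\sigma_y(\xi)[s]\mid\xi<\tau,\ s<\nu\}.
\]
Extend $V[G]$ to $V[B]$ and take $j$ as in Lemma~\ref{lift}. Let $z^*=j[\chi]$. The stems of $j(\bP)$ are also ordinals below $\nu$. For $s<\nu$ let
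\[
b_s=\{\gamma<\chi\mid j(\gamma)\in j(\dot d)_{z^*}[s]\}.
\]

By \eqref{cc}, Fact~\ref{standard}(3), (M3) and Lemma~\ref{cover}, there is $y_0\in\Pw_\lambda(\chi)^V$ such that $b_s\cap y_0\notin V[G]$ whenever $b_s\in V[G^+]\setminus V[G]$. Apply Lemma~\ref{avoid} to those $b_s$ that are not in $V[G^+]$. We obtain $y\supseteq y_0$ such that for all $s$,
\[
b_s\cap y\in L_y\ \Longrightarrow\ b_s\in V[G].
\]
By (M3), some family $\cB\in V[G]$ of $\nu$ subsets of $\chi$ contains every $b_s$ that lies in $V[G]$.

Since $j(y)=j[y]\subseteq z^*$ and $j(\tau)=\tau$, some $p^*\le j(p_0)$ forces $j(\dot d)_{z^*}\cap j(y)=j(\dot\sigma_y(\xi))$ for some $\xi<\tau$. Let $p\le p^*$ have stem $s$. By (S2), $b_s\cap y=\dot\sigma_y(\xi)[s]\in L_y$. So $b_s\in\cB$, and $j(\dot d)_{z^*}[s]=j(b_s)\cap z^*$. Thus $p^*$ is $j(\cB)$-good at $z^*$.

We have $z^*\in j(C_F)$ for all $F\in V[G]$. So in $V[G]$ there are stationarily many $z$ at which some extension of $p_0$ is $\cB$-good. By Lemma~\ref{criterion}, some extension of $p_0$ forces that $\dot d$ has an ineffable branch. As $p_0$ was arbitrary, this proves the theorem.
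\end{proof}

\begin{proof}[Proof of Lemma~\ref{avoid}]
Work in $V$. Suppose that $\dot L$ is an $\bM^+$-name and that $(a^0,r^0)$ forces $\dot L$ and $\{\dot b_\iota\mid\iota<\nu\}$ to be a counterexample. We may assume that for a fixed $y^0\in\Pw_\lambda(\chi)$ it forces
\begin{equation}\label{bad}
\text{for all $y\supseteq y^0$ in $\Pw_\lambda(\chi)^V$ there is $\iota$ with }\dot b_\iota\cap y\in\dot L_y.
\end{equation}
Write $r\sim r'$ if $\pi(\emptyset,r)\equiv\pi(\emptyset,r')$ in $\bM^+$. By (M1):
\begin{itemize}
\item[(M4)] If $r_0\sim r_1$ and $r_0'\le^*r_0$, then $r'_0\sim r'_1$ for some $r'_1\le^*r_1$.
\end{itemize}
For a $\le^*$-descending sequence of length less than $\mu$, we always use a lower bound whose $e$ and $t$ components name the coordinatewise unions. Its image in $\bM^+$ is the greatest lower bound of the images. So $\sim$ is preserved at limits.

We will build a binary tree of conditions that disagree about the $\dot b_\iota$, but whose images in $\bM^+$ have a common extension. The first claim is where the component $e$ is needed.

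\begin{claim}\label{split}
Let $\iota<\nu$, $a\le a^0$ and $r\le^*r^0$. There are $a'\le a$, $\gamma<\chi$ and $r_0,r_1\le^*r$ such that $r_0\sim r_1$, and $(a',r_0)$ and $(a',r_1)$ decide $\gamma\in\dot b_\iota$ in opposite ways.
\end{claim}

\begin{proof}
Some two extensions of $(a,r)$ with compatible images in $\bM^+$ decide some statement $\gamma\in\dot b_\iota$ in opposite ways. Otherwise $(a,r)$ would force that $\dot b_\iota$ can be computed from $G^+$. By (M1) and (M2), we may take them to be $(a',r_0)$ and $(a',r_1)$, with $r_0,r_1\le^*r$ and
\[
\pi(a',r_0)\equiv\pi(a',r_1).
\]
Their $e$ components are forced by $a'$ to be equal, so we may take these to be the same. Write $r_k=(e,t_k,\dot u_k)$. It remains to replace equivalence below $a'$ by $\sim$.

Let $\dot g_\xi$ name the Cohen function from $\kappa$ to $2$ added at coordinate $\xi$. For $k<2$, let $e_k$ agree with $e$ except at $\xi\in\dom(a')\cap\Lambda$, where
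\[
e_k(\xi)\text{ names }
\begin{cases}
e(\xi)&\text{if }a'(\xi)\subseteq\dot g_\xi,\\
e(\xi)^\frown\la k\ra&\text{otherwise.}
\end{cases}
\]
Let $q_k=(\emptyset,e_k,t_k)$. For $\xi\in\dom(t_0)\cup\dom(t_1)$, let $t_2(\xi)$ name $t_0(\xi)$ if $q_0\rst\xi$ is in the generic filter, and $t_1(\xi)$ otherwise.

We check that $q_k\rst\xi\Vdash t_2(\xi)=t_k(\xi)$ for both values of $k$. The only case to consider is a generic filter containing both $q_0\rst\xi$ and $q_1\rst\xi$. There $e_0(\zeta)$ and $e_1(\zeta)$ have comparable values for all $\zeta<\xi$. By their definition, $a'(\zeta)\subseteq g_\zeta$ for all $\zeta<\xi$. So the filter contains $\pi(a',r_0)\rst\xi$, and this condition forces $t_0(\xi)=t_1(\xi)$.

By induction on $\xi$, it follows that $q_k\equiv(\emptyset,e_k,t_2)$. Let $\dot u$ be the last component of $r$, and set
\[
r'_k=(e_k,t_k,\dot u_k),\qquad r''_k=(e_k,t_2,\dot u).
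\]
All four of these are $\le^*r$, and $r'_k\sim r''_k$. Below $a'$ the components $e$, $e_0$ and $e_1$ agree. So in $\bB$ we have
\[
(a',r'_k)\equiv(a',r_k)\qquad\text{and}\qquad(a',r''_0)\equiv(a',r''_1).
\]
Take an extension of $(a',r''_0)$ that decides $\gamma\in\dot b_\iota$. For one value of $k$ it disagrees with $(a',r'_k)$. It also extends $(a',r''_k)$, so by (M2) we may write it as $(a'',\hat r)$ with $\hat r\le^*r''_k$. By (M4) there is $\tilde r\le^*r'_k$ with $\tilde r\sim\hat r$. Then $a''$, $\gamma$, $\hat r$ and $\tilde r$ are as required.
\end{proof}

Next we split along maximal antichains, as in Unger's branch lemma \cite{UngerF}.

\begin{claim}\label{fullsplit}
For every $r\le^*r^0$ there are $r_0,r_1\le^*r$ with $r_0\sim r_1$, a set $x\subseteq\chi$ of size at most $\nu$, and maximal antichains $A_\iota$ of Cohen conditions below $a^0$, for $\iota<\nu$, with the following property. For each $\iota$ and $a\in A_\iota$ there is $\gamma\in x$ such that $(a,r_0)$ and $(a,r_1)$ decide $\gamma\in\dot b_\iota$ in opposite ways.
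\end{claim}

\begin{proof}
Start with $r_0=r_1=r$. We build the antichains one after another, strengthening $r_0$ and $r_1$ in $\le^*$ and keeping $r_0\sim r_1$.

Suppose $a\le a^0$ is incompatible with everything so far placed in $A_\iota$. Claim~\ref{split}, applied to $a$ and $r_0$, gives $a'$, $\gamma$ and $r_{00}\sim r_{01}$. By (M4), take $r'_1\le^*r_1$ with $r'_1\sim r_{00}$. By (M2), take $a''\le a'$ and $r''_1\le^*r'_1$ such that $(a'',r''_1)$ decides $\gamma\in\dot b_\iota$. Choose $k$ so that $(a',r_{0k})$ makes the opposite decision. By (M4), take $r''_0\le^*r_{0k}$ with $r''_0\sim r''_1$. Put $a''$ into $A_\iota$ and $\gamma$ into $x$, and continue with $r''_0$ and $r''_1$.

Each antichain has size at most $\kappa$. So the recursion has length less than $\mu$, and lower bounds exist at all limit stages, including the last.
\end{proof}

We now define $r_h$ for $h\in{}^{<\kappa}2$, treating the $\kappa$ nodes one at a time in order of length. Along the way we keep strengthening a condition $q\in\bM^+$ with empty first component, so that $q\le\pi(\emptyset,r_h)$ for all $r_h$ defined so far. Conditions with empty first component form a $\mu$-closed suborder of $\bM^+$, so $q$ can be maintained at limit stages.

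Start with $r_\emptyset=r^0$ and $q=\pi(\emptyset,r^0)$. If $h$ has limit length, let $r_h$ be the lower bound of its predecessors. To treat $h$, use (M1) to find $r\le^*r_h$ with $\pi(\emptyset,r)\equiv q$. Apply Claim~\ref{fullsplit} to $r$, obtaining $r_{h^\frown0}\sim r_{h^\frown1}$, a set $x_h$, and antichains $A^h_\iota$. Then replace $q$ by $\pi(\emptyset,r_{h^\frown0})$.

At the end we have a single $q=(\emptyset,e^*,t^*)$ below every $\pi(\emptyset,r_h)$. Let $y=y^0\cup\bigcup_hx_h$, a member of $\Pw_\lambda(\chi)$.

Write $r_h=(e_h,t_h,\dot u_h)$. For each $\beta<\lambda$, define $\bar r_\beta=(e^*,\bar t_\beta,\dot w_\beta)$ by following the Cohen function $\dot g_\beta$ through the tree:
\begin{itemize}
\item $\bar t_\beta\rst\lambda=t^*\rst\lambda$;
\item for $\xi\ge\lambda$, $\bar t_\beta(\xi)$ names $\bigcup_{\zeta<\kappa}t_{\dot g_\beta\rst\zeta}(\xi)$;
\item $\dot w_\beta$ names a lower bound of $\la\dot u_{\dot g_\beta\rst\zeta}\mid\zeta<\kappa\ra$.
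\end{itemize}
These are legitimate names, since $\dot g_\beta$ is an $\bM\rst\lambda$-name. We have $q\le\pi(\emptyset,\bar r_\beta)$. Moreover,
\begin{equation}\label{follow}
(a,\bar r_\beta)\le(a,r_h)\text{ in $\bB$ whenever }h\subseteq a(\beta).
\end{equation}

Let $G^+$ be $\bM^+$-generic and contain $(a^0,e^*,t^*)$, and work in $V[G^+]$. Each $(a^0,\bar r_\beta)$ belongs to the quotient $\bB/G^+$ and extends $(a^0,r^0)$. By \eqref{bad}, it has an extension in the quotient that forces $\dot b_{\iota_\beta}\cap y=v_\beta$, for some $\iota_\beta<\nu$ and $v_\beta\in L_y$. Since $\lambda$ is a cardinal and $|L_y|<\lambda$, two distinct ordinals $\beta_0,\beta_1$ give the same pair $(\iota,v)$.

Let $h$ be the longest common initial segment of $g_{\beta_0}$ and $g_{\beta_1}$, and say that $h^\frown k\subseteq g_{\beta_k}$ for $k<2$. Let $a$ be the member of $A^h_\iota$ in the Cohen part of $G^+$. By \eqref{follow}, any generic for the quotient that contains $(a^0,\bar r_{\beta_k})$ also contains $(a,r_{h^\frown k})$. For some $\gamma\in x_h\subseteq y$, these last two conditions decide $\gamma\in\dot b_\iota$ in opposite ways. So both $\gamma\in v$ and $\gamma\notin v$, a contradiction.
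\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $P$ be generic over $V[G]$ for the Prikry forcing of Section 3, and let it contain the condition from Theorem~\ref{singular}. By Lemma~\ref{prikry}, in $V[G][P]$ the cardinal $\kappa=\aleph_{\eta\cdot\omega}$ is a strong limit and $\Lambda=\aleph_{\eta\cdot\omega+\eta}$. No stage of the construction added a subset of $\eta$. The regular cardinals between $\kappa$ and $\Lambda$ are the $\kappa_{\alpha+1}$ with $\omega\le\alpha<\omega+\eta$. They have $\ITP$ by Theorem~\ref{singular} if $\alpha$ is a limit, and by Theorem~\ref{regular} if $\alpha$ is a successor.
\end{proof}

\section{Open problems}

Our interval begins immediately above the singular strong limit. A model with $\ITP$ everywhere would need intervals that pass through one.

\begin{question}
Is it consistent that $\kappa$ is a singular strong limit and $\ITP$ holds at every regular cardinal in $(\rho,\kappa^{++}]$, for some $\rho<\kappa$?
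\end{question}

In our model each gap between the collapses below $\kappa$ contains a reflected copy of the whole interval. This is why $\kappa$ grows with $\eta$.

\begin{question}
With $\aleph_{\omega^2}$ a strong limit, can $\ITP$ hold at all regular cardinals in an arbitrarily long interval starting at $\aleph_{\omega^2+1}$?
\end{question}

\begin{question}
Does the analogue of Theorem~\ref{main} hold for a singular strong limit of uncountable cofinality?
\end{question}

\end{document}
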